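# A short proof of uniqueness and stability of monostable pulsating fronts for cooperative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Li and Xin determined the exact tails of monostable pulsating fronts for a class of cooperative reaction–diffusion–advection systems in periodic media. They also proved that these fronts are unique and globally stable. We give a short, self-contained proof of all three theorems, treating the critical and supercritical speeds together. It uses scalar estimates, one explicit supersolution of the system, and one Liouville theorem. Monotonicity of the fronts is not assumed, and the class of initial data is larger.

## 1. Introduction

### 1.1. Setting

Consider, for $x\in\mathbb R^N$ and $1\le i\le m$,
$$
\partial_tu_i=L_iu_i+f_i(x,u),\qquad L_i=d_i(x)\Delta+q_i(x)\cdot\nabla,\qquad f_i(x,u)=\sum_{j<i}a_{ij}(x)u_j+u_ih_i(x,u). \tag{1}
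$$
All coefficients are Hölder continuous in $x$ and periodic with respect to a fixed lattice. We assume $d_i>0$, and that $h_i$ is $C^2$ in $u$. Vector inequalities are componentwise, and $\ll$ means strict inequality in every component. Solutions of (1) are classical and take values in $[0,1]^m$.

Fix a unit vector $e$. Let $\kappa_i(\mu)$ and $\psi_{i,\mu}>0$ be the periodic principal eigenvalue and eigenfunction of
$$
L_{i,\mu}\psi=e^{\mu x\cdot e}\big(L_i+h_i(x,0)\big)\big(e^{-\mu x\cdot e}\psi\big).
$$
The following facts are classical (see [FYZ, H, K]). The function $\kappa_i$ is convex. Both $\kappa_i$ and the suitably normalized $\psi_{i,\mu}$ are analytic in $\mu$. The resolvent $(\kappa-L_{i,\mu})^{-1}$ preserves positivity when $\kappa>\kappa_i(\mu)$.

We keep the numbering of the hypotheses of [DLX].

- **(H1)** For $i\ge2$: $h_i(x,0)<0$, all $a_{ij}\ge0$, and for some $j<i$ we have $a_{ij}>0$ everywhere.
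- **(H2)** $f(x,\mathbf 1)=0$.
- **(H3)** $\partial f_i/\partial u_j\ge0$ for $j\ne i$ and $u\in[0,1]^m$.
- **(H4)** $\kappa_1(0)>0$.
- **(H5)** Solutions with periodic initial data $0\ll u_0\le\mathbf 1$ converge uniformly to $\mathbf 1$.
- **(H6)** $\kappa_i(\lambda_*)<\kappa_1(\lambda_*)$ for $i\ge2$, where $\lambda_*$ attains $c_*=\min_{\mu>0}\kappa_1(\mu)/\mu$.

For $c\ge c_*$, let $\lambda\in(0,\lambda_*]$ be the smallest positive root of $\kappa_1(\lambda)=c\lambda$. For $i\ge2$, the convex function $\kappa_i(\mu)-c_*\mu$ is negative at $0$ and at $\lambda_*$. Hence $\kappa_i(\lambda)<c\lambda=\kappa_1(\lambda)$. For $\mu$ near $\lambda$ we can therefore define a positive periodic vector $\Phi_\mu=(\phi_{i,\mu})_i$, analytic in $\mu$, by
$$
\phi_{1,\mu}=\psi_{1,\mu},\qquad \phi_{i,\mu}=\big(\kappa_1(\mu)-L_{i,\mu}\big)^{-1}\sum_{j<i}a_{ij}\phi_{j,\mu}\quad(i\ge2).
$$

- **(H7)** $h_i(x,r\Phi_\lambda(x))\le h_i(x,0)$ for all $i$, all $r>0$ and all $c\ge c_*$.
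- **(H8)** There are $\gamma_0>0$ and a periodic $\Psi\gg0$ with $L\Psi+D_uf(x,\mathbf 1)\Psi=-\gamma_0\Psi$, where $L=\operatorname{diag}(L_i)$.

Our (H2) and (H7) are only parts of the corresponding hypotheses in [DLX]. That paper also assumes from the outset, below its equation (1.2), that $\partial f_i/\partial u_j\ge0$ for $j\neq i$, with no restriction on $u$. We use only the following part of that assumption.

- **(C)** $\partial f_i/\partial u_j\ge0$ for $j\ne i$ whenever $u\ge0$ and $u_i\le1$.

The transformed competition system in [DLX] satisfies (C). Section 7 shows that cooperativity outside the cube cannot simply be dropped. (Our (C) is unrelated to the existence condition with that label in [DLX].)

Given $c\ne0$, write $s=ct-x\cdot e$. A function of $(t,x)$ is *pulsating* if it has the form $G(x,s)$ with $G$ periodic in $x$. Limits as $s\to\pm\infty$ are always uniform in the other variables.

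A *transition* is a solution on $\mathbb R\times\mathbb R^N$ that tends to $0$ as $s\to-\infty$ and to $\mathbf 1$ as $s\to+\infty$. A *front* is a pulsating transition. Put
$$
\omega(s)=e^{\lambda s}\ \text{ if }c>c_*,\qquad \omega(s)=|s|e^{\lambda s}\ \text{ if }c=c_*.
$$

**Theorem.** *Assume (H1)–(H8) and (C). Let $U(x,s)$ be a front with speed $c\ne0$. Then $c\ge c_*$, and the following hold.*

**(a)** *There is $\rho>0$ such that $U_i(x,s)\sim\rho\,\omega(s)\phi_{i,\lambda}(x)$ as $s\to-\infty$, for every $i$.*

**(b)** *Every front with the same direction and speed equals $U(x,s+a)$ for some $a\in\mathbb R$.*

**(c)** *Let $u$ solve (1) with uniformly continuous initial datum $u_0:\mathbb R^N\to[0,1]^m$. Suppose that, for some $k>0$,*
$$
u_{0,1}(x)\sim k\,\omega(-x\cdot e)\phi_{1,\lambda}(x)\quad\text{and}\quad |u_0(x)|=O(\omega(-x\cdot e))\qquad\text{as }x\cdot e\to+\infty,
$$
*and that $\liminf_{x\cdot e\to-\infty}u_{0,1}(x)>0$. Define $s_0$ by $\rho e^{\lambda s_0}=k$. Then*
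$$
\lim_{t\to\infty}\ \sup_x|u(t,x)-U(x,ct-x\cdot e+s_0)|=0.
$$

### 1.2. Previous work and what is new

For scalar periodic equations of KPP type, exact tails are due to Hamel [H], and uniqueness and stability to Hamel and Roques [HR]. Guo [G] treated scalar pushed fronts. Zhao and Ruan [ZR] treated time-periodic systems with two components. For existence of fronts in periodic systems, see [DLS, DDG].

For (1), the best previous results I know are Theorems 1.11–1.13 of Du, Li and Xin [DLX], and I know of no other proof of them. They give (a) and (b) for fronts nondecreasing in $s$. They give (c) when every component of $u_0$ has the exact tail and $u_0$ is close to $\mathbf 1$ at the other end. The Theorem contains all three.

The main contribution here is the proof. It differs from [DLX] in four ways.

1. **The tail analysis is scalar.** The first component is a supersolution of a logistic equation, and its tail determines the other tails. No Harnack inequality for systems and no vector subsolution is needed.
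2. **One pulsating supersolution suffices.** It gives both $\rho>0$ and the upper bound for the Cauchy problem. There are no barriers with time-dependent shifts and no estimate of $\partial_sU/U$ (compare [DLX, Corollary 3.9, Lemmas 5.3–5.5 and 5.7–5.9]).
3. **One Liouville theorem gives both uniqueness and stability.** Its proof slides in steps of fixed length and uses no compactness argument.
4. **All speeds are treated at once.** The cases $c>c_*$ and $c=c_*$ differ only in the definition of two functions $E$ and $Z$.

Several ingredients are borrowed. Exponential barriers of this kind, and their use on half-spaces to identify a tail, appear in [H, HR, DLX]. The sliding method is due to Berestycki and Nirenberg [BN]. Liouville theorems for solutions trapped between fronts appear in [BH, HR], and deducing stability from one follows [HR]. The factor $\alpha$ in Section 4 is Hopf's classical barrier.

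### 1.3. Classical tools

Besides the eigenvalue facts above, the proof uses only the following [L, KS].

- The weak comparison principle for bounded sub- and supersolutions of scalar equations and cooperative systems, and the scalar strong maximum principle.
- Interior Schauder estimates. In particular, entire solutions have bounded time derivatives, and sequences of solutions are locally precompact.
- The scalar Harnack inequality. Let $D_1,D_2$ be compact subsets of a cylinder $D$ (an open interval times a ball), with all times in $D_1$ earlier than all times in $D_2$. If $w\ge0$ and $|V|\le K$ in $D$, then
$$
\max_{D_1}w\le C\Big(\min_{D_2}w+\sup_D|(\partial_t-L_1+V)w|\Big).
$$
The constant depends only on $L_1$, $K$ and the three sets, and is unchanged by time translation.

We also use repeatedly that $(\partial_t-L_i+V)w\le0$ at a point where $w$ has a local minimum equal to $0$.

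## 2. Preliminaries

Write $g^a(t,x)=g(t+a/c,x)$. This shift replaces $s$ by $s+a$ and preserves (1). By (H3) we can fix $K>0$ such that, for $u\le v$ in $[0,1]^m$,
$$
|h_i(x,u)|\le K,\qquad f_i(x,v)-f_i(x,u)\ge-K(v_i-u_i),\qquad f_1(x,u)\ge h_1(x,0)u_1-Ku_1^2. \tag{2}
$$
The last inequality comes from $f_1(x,u)\ge f_1(x,u_1,0,\dots,0)$.

If $z=e^{\mu s}\psi(x)$ with $\psi>0$ periodic and $C^2$, and $\alpha=\alpha(s)$, then
$$
(\partial_t-L_i)(\alpha z)=\alpha\,(\partial_t-L_i)z+(\ell\alpha'-d_i\alpha'')z, \tag{3}
$$
where $\ell=c+q_i\cdot e+2d_i\,e\cdot\nabla z/z$ is bounded.

When a solution $u$ is given, we write
$$
Q_i=\partial_t-L_i-h_i(x,u(t,x)),\qquad\text{so that}\qquad Q_iu_i=\sum_{j<i}a_{ij}u_j .
$$

### 2.1. Comparison on half-spaces

**Lemma 1.**

(i) *Let $\Omega$ be $\{s<\sigma\}$, $\{s>\sigma\}$ or $\mathbb R^{1+N}$. Let $w$ and $V$ be bounded on $\Omega$, with $\inf_\Omega V>0$. If $(\partial_t-L_i+V)w\le0$ in $\Omega$ and $w\le0$ on $\partial\Omega$, then $w\le0$ in $\Omega$.*

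(ii) *There is $\delta_0>0$ with the following property. If entire solutions $u,v$ are both at least $(1-\delta_0)\mathbf 1$ on $\{s\ge\sigma\}$, and $u\le v$ on $\{s=\sigma\}$, then $u\le v$ on $\{s\ge\sigma\}$.*

(iii) *There is $\nu>0$ such that all entire solutions $u\le v$ satisfy*
$$
\inf_{s=\sigma'}(v_i-u_i)\ge e^{-\nu|\sigma'-\sigma|}\inf_{s=\sigma}(v_i-u_i)\qquad\text{for all }\sigma,\sigma',i.
$$

*Proof.* (i) Comparison on $\Omega\cap\{t>t_0\}$ gives $w\le\|w\|_\infty e^{-(t-t_0)\inf V}$. Let $t_0\to-\infty$.

(ii) The difference $u-v$ solves a linear cooperative system whose matrix is close to $D_uf(x,\mathbf 1)$. For small $\delta_0$, (H8) shows that $e^{-\gamma_0t/2}\Psi$ is a supersolution of that system. Hence $u-v\le Ce^{-\gamma_0(t-t_0)/2}\Psi$, with $C$ independent of $t_0$. Let $t_0\to-\infty$.

(iii) By (2), $(\partial_t-L_i+K)(v_i-u_i)\ge0$. By (3), for large $\nu$ the function $e^{-\nu|s-\sigma|}$ satisfies the opposite inequality on each side of $\{s=\sigma\}$. Apply (i) on each side. ∎

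Applying (iii) to the pairs $(0,u)$ and $(u,\mathbf 1)$ shows that every transition satisfies, for all $\sigma$ and $i$,
$$
\inf_{s\ge\sigma}u_i>0,\qquad \sup_{s\le\sigma}u_i<1,\qquad \inf_{s\le0}e^{-\nu s}u_i>0. \tag{4}
$$

The next fact is taken as known in [DLX]. We prove it for completeness.

**Lemma 2.** *If a front $u$ exists, then $c\ge c_*$.*

*Proof.* Let $\theta=\inf\{\mu\in\mathbb R:\inf_{s\le0}e^{-\mu s}u_1>0\}$. Then $0\le\theta\le\nu$. Suppose $c<c_*$, so that $\kappa_1(\theta)>c\theta$. Put
$$
z=\frac{e^{\theta s}\psi_{1,\theta}(x)}{\cosh(\varepsilon(s-\sigma))}.
$$
By (3), there are $\varepsilon>0$ and $R$, independent of $\sigma$, such that $Q_1z<0$ on $\{s\le-R\}$.

The pulsating function $z/u_1$ tends to $0$ as $s\to-\infty$, so it attains its maximum on $\{s\le-R\}$. Since $Q_1z<0=Q_1u_1$, the maximum is not interior. It is therefore attained on $\{s=-R\}$, where $z/u_1\le Ce^{\varepsilon\sigma}$. Evaluating on $\{s=\sigma\}$ gives $u_1\ge C'e^{(\theta-\varepsilon)\sigma}$ there, with $C'>0$ independent of $\sigma\le-R$. This contradicts the definition of $\theta$. ∎

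### 2.2. The functions $E$ and $Z$

From now on $c\ge c_*$. Let $A=D_uf(x,0)$ and $\mathcal P=\partial_t-L-A$. Then (1) reads $\mathcal Pu=\mathcal N(x,u)$, where $\mathcal N_i=u_i(h_i(x,u)-h_i(x,0))$. On bounded sets,
$$
|\mathcal N(x,u)-\mathcal N(x,v)|\le C(|u|+|v|)\,|u-v|. \tag{5}
$$
The first row of $\mathcal P$ is the scalar operator $P=\partial_t-L_1-h_1(x,0)$. By (2), every solution satisfies
$$
Pu_1\ge-Ku_1^2. \tag{6}
$$

The functions $W_\mu=e^{\mu s}\Phi_\mu(x)$ satisfy $\mathcal PW_\mu=(c\mu-\kappa_1(\mu))W_\mu$. If $c>c_*$, the factor $c\mu-\kappa_1(\mu)$ is positive just to the right of $\lambda$. If $c=c_*$, it is negative there, and its derivative vanishes at $\lambda$.

Fix $\mu\in(\lambda,2\lambda)$ so close to $\lambda$ that these signs hold and that $\kappa_i(\mu)<c\mu$ for $i\ge2$. Put $W=W_\lambda$ and
$$
(E,Z)=\begin{cases}(W,\ W_\mu)&\text{if }c>c_*,\\[2pt] \big(-\partial_\xi W_\xi|_{\xi=\lambda},\ W-W_\mu\big)&\text{if }c=c_*.\end{cases}
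$$
In both cases $\mathcal PW=\mathcal PE=0$, and $\mathcal PZ$ is a positive multiple of $W_\mu$. Thus, as $s\to-\infty$,
$$
E_i\sim\omega\,\phi_{i,\lambda},\qquad 0<Z_i=o(\omega),\qquad (\mathcal PZ)_i/\omega^2\to+\infty. \tag{7}
$$

Say that a vector function $g$ has *amplitude* $k\in[0,\infty)$ if $g_i/E_i\to k$ as $s\to-\infty$, for every $i$. In that case $g^a$ has amplitude $ke^{\lambda a}$.

If moreover $k>0$ and $\inf_{s\ge\sigma}g_i>0$ for every $\sigma$, then
$$
\liminf_{s\to-\infty}\ \inf_{a\ge b}\ \frac{g_i^a}{E_i}\ \ge\ ke^{\lambda b}\qquad\text{for every }b\in\mathbb R. \tag{8}
$$
To see this, take a sequence with $s\to-\infty$ and $a\ge b$. If $s+a$ is bounded below, the ratio tends to $+\infty$. If $s+a\to-\infty$, the ratio is $(k+o(1))\,\omega(s+a)/\omega(s)$, and $\omega$ is increasing near $-\infty$.

## 3. The tail of a front

**Lemma 3.** *If a transition $u$ satisfies $u_1/E_1\to k\in[0,\infty)$ as $s\to-\infty$, then it has amplitude $k$.*

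*Proof.* Let $i\ge2$ and assume that $u_j/E_j\to k$ for $j<i$. By (H1), $\Sigma=\sum_{j<i}a_{ij}E_j$ is comparable to $\omega$ as $s\to-\infty$. Hence
$$
Q_iu_i=(k+o(1))\Sigma,\qquad Q_iE_i=(1+o(1))\Sigma .
$$
The function $G=e^{\mu s}\psi_{i,\mu}$ is $o(\omega)$ and satisfies $Q_iG=(c\mu-\kappa_i(\mu)+o(1))G$. Given $\varepsilon>0$, choose $R$ so that on $\{s\le-R\}$,
$$
|Q_i(u_i-kE_i)|\le\varepsilon Q_iE_i,\qquad Q_iG\ge0,\qquad \sup h_i(x,u)<0 .
$$
Choose $M>0$ so that $|u_i-kE_i|\le\varepsilon E_i+MG$ on $\{s=-R\}$. By Lemma 1(i), this inequality holds on all of $\{s\le-R\}$. Since $\varepsilon$ is arbitrary, $u_i/E_i\to k$. ∎

**Proposition 4.** *Every front $u$ has an amplitude $\rho\in[0,\infty)$.*

*Proof.* **Step 1: a lower barrier.** By (7), choose $R$ so that $E_1>0$, $Z_1>0$ and $PZ_1>KE_1^2$ on $\{s\le-R\}$. Choose $M\ge1$ so that $H=E_1-MZ_1$ is negative on $\{s=-R\}$.

We claim that if a front $v$ satisfies $v_1\ge H$ on $\{s=\sigma\}$, where $\sigma<-R$, then $v_1\ge H$ on $\{\sigma\le s\le-R\}$. Otherwise $H/v_1$ has an interior maximum $\theta>1$ on this slab. At a maximum point $\theta v_1=H\le E_1$, so (6) gives the contradiction
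$$
0\ge P(\theta v_1-H)>-K\theta v_1^2+KE_1^2\ge0 .
$$

**Step 2: the minimum ratio converges.** Put $r(\sigma)=\min_{s=\sigma}u_1/E_1$ and $\rho=\limsup_{\sigma\to-\infty}r(\sigma)\in[0,\infty]$. If $e^{\lambda a}<\rho$, then $u_1^{-a}\ge E_1\ge H$ on a sequence of sections $\{s=\sigma_n\}$ with $\sigma_n\to-\infty$. By Step 1,
$$
u_1^{-a}\ge H\quad\text{on }\{s\le-R\}.
$$
This cannot hold for all $a$, because $H$ is positive somewhere and $u^{-a}\to0$ pointwise as $a\to+\infty$. So $\rho<\infty$. Since $H\sim E_1$, the inequality also gives $\liminf r\ge e^{\lambda a}$ whenever $e^{\lambda a}<\rho$. As $r\ge0$, it follows that $r(\sigma)\to\rho$.

**Step 3: the whole ratio converges.** For $\varepsilon>0$, the function $w=u_1-(\rho-\varepsilon)E_1$ is positive for very negative $s$, and
$$
Q_1w=(\rho-\varepsilon)\big(h_1(x,u)-h_1(x,0)\big)E_1=o(\omega).
$$
Let $D_1$ be the part of $\{s=\sigma\}$ lying over one closed periodicity cell. Let $D_2=D_1+(p\cdot e/c,\,p)$, where the lattice vector $p$ is fixed so that $D_2$ is later than $D_1$.

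Since $w$ is pulsating, each of these sets carries all the values of $w$ on $\{s=\sigma\}$. Changing $\sigma$ only translates them in time. Harnack's inequality therefore gives, as $\sigma\to-\infty$,
$$
\max_{s=\sigma}w\le C\min_{s=\sigma}w+o(\omega(\sigma))\le(C'\varepsilon+o(1))\,\omega(\sigma),
$$
with $C'$ independent of $\varepsilon$. Hence $u_1/E_1\to\rho$, and Lemma 3 applies. ∎

## 4. One supersolution

At the critical speed, the supersolution $W$ provided by (H7) has amplitude $0$. Hypothesis (H7) says nothing about $E$, which changes sign. We therefore graft a small multiple of $E+Z$ onto $W$.

**Lemma 5.** *There is a continuous pulsating function $S$ with positive amplitude, such that $0\ll S\le\mathbf 1$ and $S=\mathbf 1$ for large $s$, which has the following property. At each point $X$, each $S_i$ is locally touched from above by a $C^{1,2}$ function $T_i$ with*
$$
(\partial_t-L_i)T_i\ge f_i(x,S)\ \text{ at }X,\qquad\text{strictly if }S_i(X)<1. \tag{9}
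$$

*Proof.* By (H7), $\mathcal N(x,rW)\le0$ for all $r>0$.

*Left piece.* For $0<\eta\le1$ let $S^-=W+\eta(E+Z)$. Then $\mathcal PS^-=\eta\mathcal PZ$, while (5) gives $\mathcal N_i(x,S^-)\le C\eta\omega^2$ for very negative $s$. By (7), there is $R>0$, independent of $\eta$, such that
$$
S^-\gg W\quad\text{and}\quad \mathcal PS^-\gg\mathcal N(x,S^-)\qquad\text{on }\{s\le-R\}.
$$
Enlarge $R$ so that $W\gg2\cdot\mathbf 1$ on $\{s=R\}$.

*Right piece.* Let $S^+=\alpha(s)W$, where $\alpha(s)=1+\delta(1-e^{\beta(s+R+1)})$. By (3),
$$
(\mathcal PS^+)_i=\delta\beta e^{\beta(s+R+1)}(d_i\beta-\ell)\,e^{\lambda s}\phi_{i,\lambda}.
$$
Fix $\beta$ so large that $d_i\beta>\ell$ for every $i$. Then fix $\delta>0$ so small that $\alpha\ge\frac12$ for $s\le R$. This gives $\mathcal PS^+\gg0\ge\mathcal N(x,S^+)$ on $\{s\le R\}$.

*Gluing.* Since $\alpha(-R-2)>1>\alpha(-R)$, for small $\eta$ we have
$$
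S^-\ll S^+\ \text{ on }\{s=-R-2\},\qquad S^+\ll S^-\ \text{ on }\{s=-R\},\qquad \mathbf 1\ll S^+\ \text{ on }\{s=R\}.
$$
Let $S$ be the componentwise minimum of $\mathbf 1$, $S^-$ and $S^+$, where $S^-$ is counted only on $\{s\le-R\}$ and $S^+$ only on $\{-R-2\le s\le R\}$. No piece attains the minimum on the boundary of its domain, so $S$ is continuous. Its amplitude is $\eta$ or $1+\eta$.

If $S_i(X)=1$, take $T_i=1$. Then (9) holds because $f_i(x,S)\le f_i(x,\mathbf 1)=0$ at $X$. Otherwise, let $T=S^\pm$ be a piece that attains the minimum in component $i$. At $X$ we have $T\ge S$ and $T_i=S_i$, so (C) gives $(\partial_t-L_i)T_i>f_i(x,T)\ge f_i(x,S)$. ∎

Property (9) is all that the usual proof of the comparison principle needs. Thus, for any solution $u$,
$$
u(0,\cdot)\le S^a(0,\cdot)\quad\Longrightarrow\quad u\le S^a\ \text{ for all }t\ge0. \tag{10}
$$
Indeed, let $\zeta=\varepsilon e^{Mt}(1+|x|^2)$. At a first point where some $u_i-S_i^a$ reaches $\zeta$, (9) and (H3) give
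$$
(\partial_t-L_i)\zeta\le f_i(x,u)-f_i(x,S^a)\le C\zeta .
$$
This is false for a large $M$ independent of $\varepsilon$. Now let $\varepsilon\to0$.

**Proof of Theorem (a).** By Proposition 4, it remains to exclude a front $u$ of amplitude $0$. Suppose there is one, and fix $b\in\mathbb R$.

By (8) and (4), there is a bounded interval of values of $s$ outside which $u\ll S^a$ for all $a\ge b$. For large $a$ we have $S^a=\mathbf 1$ on that interval, so $u\ll S^a$ everywhere.

Suppose $u\ll S^b$ fails. By periodicity, there is then a largest $a\ge b$ for which $u\ll S^a$ fails. For this $a$ we have $u\le S^a$, and $S_i^a=u_i<1$ at some point, for some $i$. At that point
$$
(\partial_t-L_i)T_i^a\le(\partial_t-L_i)u_i=f_i(x,u)\le f_i(x,S^a),
$$
contrary to (9). Hence $u\ll S^b$ for every $b$. Letting $b\to-\infty$ gives $u\equiv0$, a contradiction. ∎

## 5. The Liouville theorem

**Proposition 6.** *Two transitions $u,v$ with the same positive amplitude are equal.*

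*Proof.* Fix $b>0$. By (4) and (8), there are $R,\varepsilon>0$ such that
$$
v^a\ge(1+\varepsilon)u\quad\text{on }\{s\le-R\},\qquad\text{for all }a\ge b. \tag{11}
$$
Enlarge $R$ so that $u,v\ge(1-\delta_0)\mathbf 1$ on $\{s\ge R\}$. For $a\ge b$, (11) and Lemma 1(ii) show that $u\le v^a$ holds everywhere as soon as it holds on $\{|s|\le R\}$. By (4), this is the case for large $a$.

Suppose $u\le v^a$ for some $a\ge b$. By (11) and (4), $v_i^a-u_i\ge\gamma$ on $\{s=-R\}$, with $\gamma>0$ independent of $a$ and $i$. Lemma 1(iii) then gives
$$
v_i^a-u_i\ge\gamma e^{-2\nu R}\quad\text{on }\{|s|\le R\}.
$$
Since $\partial_tv$ is bounded, the inequality $u\le v^a$ persists when $a$ is replaced by $\max(b,a-\delta)$, with $\delta>0$ independent of $a$. After finitely many steps, $u\le v^b$. Let $b\to0$, and then exchange $u$ and $v$. ∎

**Proof of Theorem (b).** By (a), both fronts have positive amplitude. Shift one of them so that the amplitudes agree, and apply Proposition 6. ∎

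Taking $v=u$ in the proof of Proposition 6 also shows that every front is nondecreasing in $s$.

## 6. Stability

**Proof of Theorem (c).**

**Step 1: $u=O(\omega)$ as $s\to-\infty$, uniformly in $t\ge0$.** Apply (8) to $S$ with $b$ large. Since $u_0=O(\omega)$, there is $R$ such that $u_0\le S^a(0,\cdot)$ on $\{s\le-R\}$ for all $a\ge b$. For large $a$, we also have $S^a=\mathbf 1$ on $\{s\ge-R\}$. By (10), $u\le S^a$ for all $t\ge0$.

**Step 2: $u_1/E_1\to k$ as $s\to-\infty$, uniformly in $t\ge0$.** By Step 1,
$$
Q_1E_1=O(\omega^2),\qquad Q_1Z_1=PZ_1+O(\omega^2).
$$
By (7), choose $R$ so that $E_1,Z_1>0$ and $Q_1Z_1\ge(k+1)|Q_1E_1|$ on $\{s\le-R,\ t\ge0\}$. Given $\varepsilon\in(0,1)$, the assumption on $u_{0,1}$ lets us choose $M\ge1$ such that
$$
|u_1-kE_1|\le\varepsilon E_1+MZ_1
$$
on the parabolic boundary of this region. Both functions $\varepsilon E_1+MZ_1\pm(u_1-kE_1)$ are supersolutions for $Q_1$, so the inequality holds throughout the region. Since $Z_1=o(E_1)$, the claim follows.

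**Step 3: $u_1$ is bounded below behind the front.** By Step 2, fix $\sigma$ such that $u_1$ has a positive lower bound on $\{s=\sigma,\ t\ge0\}$.

It also has one on $\{s\ge\sigma,\ t=1\}$. To see this, choose a nonzero, continuous, compactly supported $\chi\ge0$ such that $\chi(\cdot-p)\le u_{0,1}$ for every lattice vector $p$ with $p\cdot e\le0$. Let $z$ solve $(\partial_t-L_1+K)z=0$ with initial datum $\chi$. Then $u_1(1,x)\ge z(1,x-p)>0$ for all these $p$. Every $x$ with $c-x\cdot e\ge\sigma$ lies within a fixed distance of one of them, which gives the bound.

For small $\delta>0$, (H4) gives $P(\delta\psi_{1,0})=-\kappa_1(0)\delta\psi_{1,0}\le-K(\delta\psi_{1,0})^2$. By (6) and scalar comparison, after decreasing $\delta$ if necessary,
$$
u_1\ge\delta\psi_{1,0}\quad\text{on }\{s\ge\sigma,\ t\ge1\}.
$$

**Step 4: $u\to\mathbf 1$ as $t\to\infty$ and $s\to+\infty$.** Take points $(t_n,x_n)$ along which both $t$ and $s$ tend to $+\infty$. Choose lattice vectors $p_n$ with $x_n-p_n$ bounded. Along a subsequence, $u(t+t_n,x+p_n)$ converges locally uniformly to an entire solution $v$.

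By Step 3, $\inf v_1>0$. Since $(\partial_t-L_i+K)v_i\ge\sum_{j<i}a_{ij}v_j$, (H1) and Lemma 1(i) give $\inf v_i>0$ for each $i$ in turn. Compare $v$ with the solution started from a small constant vector at time $t_0$, and let $t_0\to-\infty$. By (H5), $v\equiv\mathbf 1$. This proves the claim.

**Step 5: conclusion.** The front $u^*=U(x,s+s_0)$ has amplitude $k$. Take any points $(t_n,x_n)$ with $t_n\to\infty$, and put $s_n=ct_n-x_n\cdot e$. It suffices to show that $(u-u^*)(t_n,x_n)\to0$ along a subsequence.

If $(s_n)$ is unbounded, this follows from Step 1 or Step 4. Otherwise, choose $p_n$ as above and put $\tau_n=p_n\cdot e/c$. Then $t_n-\tau_n$ is bounded. Translation by $(\tau_n,p_n)$ preserves (1), $s$, $E$ and $u^*$.

Along a subsequence, $u(t+\tau_n,x+p_n)$ converges locally uniformly to an entire solution $v$. By Steps 1, 2 and 4, $v$ is a transition with $v_1/E_1\to k$. Lemma 3 and Proposition 6 give $v=u^*$. Since the points $(t_n-\tau_n,x_n-p_n)$ are bounded, the conclusion follows. ∎

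## 7. Two complements on (H7) and (C)

The proof of the Theorem is complete. Hypotheses (H7) and (C) entered only through Lemma 5. This section shows what happens if cooperativity is assumed only on $[0,1]^m$: part (b) remains true, even without (H7), while (a) and (c) become false.

### 7.1. Uniqueness needs neither hypothesis

**Proposition 7.** *Part (b) holds under (H1)–(H4), (H6) and (H8).*

*Proof.* Propositions 4 and 6 use only these hypotheses. It therefore suffices to treat fronts $u,v$ where $u$ has amplitude $0$. Put $Y=E+Z$.

We first claim that, for all large $R$ and all $a$, the inequality $u\le v^a$ on $\{s=-R\}$ extends to $\{s\le-R\}$. Otherwise, put $z=(u-v^a)_+=o(\omega)$. The maximum $\theta>0$ of $z_i/Y_i$, over all $i$ and $\{s\le-R\}$, is attained at an interior point. There, by (H3) and (5),
$$
\theta(\partial_t-L_i)Y_i\le f_i(x,u)-f_i(x,v^a)\le f_i(x,u)-f_i(x,u-z)\le\theta(AY)_i+C\theta\omega^2,
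$$
with $C$ independent of $a$ and $R$. This contradicts (7).

Combine the claim with Lemma 1(ii). For each $b$, there is $R$ such that, for $a\ge b$, the inequality $u\le v^a$ need only be checked on $\{|s|\le R\}$. It thus holds for large $a$, and it fails for very negative $a$. Take the least $a$ for which it holds. By periodicity and minimality, $u_i=v_i^a$ at some point, for some $i$. The strong maximum principle and periodicity give $u_i\equiv v_i^a$, and hence $f_i(x,u)\equiv f_i(x,v^a)$.

If $i>1$, (H1) provides $j<i$ with $\partial f_i/\partial u_j>0$ near $u=0$. So $u_j=v_j^a$ for very negative $s$, and then everywhere. Repeating this gives $u_1\equiv v_1^a$.

In particular, $v$ also has amplitude $0$. By symmetry, $v\le u^{a'}$ and $v_1\equiv u_1^{a'}$ for some $a'$. Then $u_1\equiv u_1^{a+a'}$, which forces $a+a'=0$. Hence $u\le v^a\le u$. ∎

### 7.2. Parts (a) and (c) fail without (C)

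Take $N=1$, $m=2$ and $L_1=L_2=\partial_x^2$. Let $g\ge0$ be smooth and supported in $[\frac14,\frac34]$, with $\int g>2$. Let $\varphi$ be the increasing front of minimal speed for
$$
c\varphi'=\varphi''+\varphi(1-\varphi)+g(\varphi).
$$
Integration gives $\varphi'\le c\varphi$, so $2<\int g\le c\int\varphi'^2\le c^2/2$. Thus $c>2$. A minimal front with speed above the linear speed $2$ decays at the larger root of $\xi^2-c\xi+1=0$ [AW; G, Theorem 1.2]. So $\varphi=o(e^{\lambda s})$, where $\lambda$ is the smaller root.

Let $y$ be the bounded solution of $cy'-y''+(1+15\varphi)y=16\varphi$. By the maximum principle, applied to $y$ and $y'$, it increases from $0$ to $1$. Choose a smooth $\chi$ that is nondecreasing on $[0,1]$, vanishes at $0$ and on $[2,\infty)$, and satisfies $\chi(y(s))=1$ whenever $\varphi(s)\ge\frac14$. Then $(\varphi,y)$ is a front for
$$
f_1=u_1(1-u_1)+g(u_1)\chi(u_2),\qquad f_2=16u_1-(1+15u_1)u_2 .
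$$

Here $\kappa_1(\mu)=\mu^2+1$, $\kappa_2(\mu)=\mu^2-1$, $\Psi=(15,1)$, and $f_1\ge u_1(1-u_1)$ on the cube. Hypotheses (H1)–(H6) and (H8) follow directly, also in the forms stated in [DLX].

By Widder's theorem [Wi], nonnegative solutions of the heat equation are given by the heat semigroup. Hence every nonnegative entire solution $w$ of the linearized system satisfies
$$
w_2(t)\ge16\int_0^\infty e^{-r}e^{r\partial_x^2}w_1(t-r)\,dr=8w_1(t).
$$
It follows that $g(w_1)\chi(w_2)=0$, so $h_i(w)\le h_i(0)$ for all such $w$. This gives (H7), again in the form stated in [DLX].

Nevertheless (a) fails, since $\varphi=o(e^{\lambda s})$. For data as in (c), inequality (6) and scalar comparison give $u_1\ge\frac k2E_1-MZ_1$ on $\{s\le-R,\ t\ge0\}$, for suitable $R$ and $M$. So $u_1$ converges to no shift of $\varphi$, and (c) fails too.
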